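# The quartic law across the zero-temperature transition of the XY spin glass on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of vector spin glasses on random regular graphs indicate that the Hessian spectral density vanishes as $\lambda^{3/2}$ on both sides of the zero-temperature transition in a field. We prove the integrated form of this law for the ground state of the XY model with $\pm1$ couplings, smoothly distributed random fields of strength $H$, and large fixed connectivity $C$. For every $H\ge C^{0.95}$, the fraction of eigenvalues below $\lambda$ lies between two constant multiples of $\lambda^{5/2}$. The harmonic spin-glass susceptibility is therefore finite. We also prove that this range of fields contains a transition, at $H$ of order $C$: the susceptibility associated with ground-state avalanches is bounded at larger fields and diverges at smaller ones. No replica ansatz or decay of correlations is assumed.

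## I. Introduction

The non-phononic vibrations of glasses have a density proportional to $\omega^4$, or to $\lambda^{3/2}$ in terms of Hessian eigenvalues $\lambda=\omega^2$ [1,2]. The standard explanation, due to Gurarie and Chalker [3], treats a soft mode as one coordinate in a random potential. Stationarity gives a factor $\lambda$, and global stability confines the cubic coefficient to a window of width $\lambda^{1/2}$. In an interacting system this argument assumes that the mode does not spread and that its effective potential is smooth. Smoothness is especially doubtful in a glassy phase, where any small displacement sets off distant rearrangements.

For fully connected anharmonic oscillators, the replica method gives the quartic law at the transition [4]. It also gives it just beyond, under an assumption on the effective fields [5]. Recent work finds the law numerically deep in the glassy phase and notes that a complete derivation is missing [6]. In fully connected vector spin glasses, by contrast, the soft modes delocalize at the transition and $\chi_{SG}=\langle\lambda^{-2}\rangle$ diverges [7].

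Franz, Lupo, Nicoletti, Parisi and Ricci-Tersenghi [8] simulated XY and Heisenberg spin glasses on random 3-regular graphs. They found a $\lambda^{3/2}$ edge on both sides of the critical field computed by the cavity method [9,10]. Since $\chi_{SG}$ then stays finite, they left open which susceptibility detects the transition.

In this work we prove the spectral law for XY spins at large connectivity, and we exhibit a susceptibility that diverges within its range of validity. To our knowledge this is the first proof of the quartic law on the glassy side of such a transition. The mechanism is that of Ref. [3], and the work lies in justifying it while avalanches proliferate. We use the fractional-moment method of Aizenman and Molchanov [11], where the Kac–Rice determinant [12] allows moments of order larger than one. The main new ingredient is a bound on the number of small avalanches.

Section II states the results and introduces the tools. Section III treats the spectrum, Section IV the transition, and Section V the limits of the results. Two technical propositions are proved in the Appendices.

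## II. Model and methods

The spins $S_i=(\cos\theta_i,\sin\theta_i)$ sit on a uniformly random $C$-regular graph with $N$ vertices, and

$$\mathcal H=-\sum_{(ij)}J_{ij}\,S_i\cdot S_j-\sum_i h_i\cdot S_i .\tag{1}$$

The couplings are independent symmetric signs. The fields are independent, with density $p(h)=H^{-2}f(h/H)$. Here $f$ is positive, isotropic and twice continuously differentiable, with
$$|\nabla f|,\ \|\nabla^2f\|\le Kf,\qquad f(b)\le Ke^{-|b|/K}.$$
An example is $f\propto e^{-\sqrt{1+|b|^2}}$. Such laws can also be concentrated arbitrarily close to the fixed-length fields of Ref. [8]. For a sufficiently large $C_0(f)$, we assume throughout that

$$C\ge C_0(f),\qquad H\ge C^{0.95}.\tag{2}$$

Constants $K$ depend only on $f$. Positive constants $K_*,c_*$ may also depend on $C$ and $H$, but not on $N$ or $\lambda$. The theorems are averaged over the graph. In the proofs the graph is fixed, $d$ is its distance, and we also consider the model on its induced subgraphs.

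### A. The Hessian and the two susceptibilities

Put $y_i=\sum_jJ_{ij}S_j$, $t_i=(-\sin\theta_i,\cos\theta_i)$ and $\theta_{ij}=\theta_i-\theta_j$. At a stationary point $h_i+y_i=\mu_iS_i$. Rotating the spins by angles $\zeta_l$, with displacements $\Delta_l$, costs the energy

$$\mathcal E(\zeta)=\sum_l\mu_l(1-\cos\zeta_l)-\sum_{(kl)}J_{kl}\Delta_k\cdot\Delta_l=\tfrac12\zeta^TM\zeta+T(\zeta)+\mathcal E_4(\zeta),\tag{3}$$

$$M_{kl}=\mu_k\delta_{kl}-J_{kl}\cos\theta_{kl},\qquad T(\zeta)=\tfrac12\sum_{(kl)}J_{kl}\sin\theta_{kl}\,\zeta_k\zeta_l(\zeta_k-\zeta_l).\tag{4}$$

The ground state is almost surely unique with $M>0$, and we write $G=M^{-1}$. There $\mu_l>0$, so $\mathcal E_4\le K_*\|\zeta\|_4^4$. Since $\mathcal E\ge0$ on every multiple of $\zeta$,

$$T(\zeta)^2\le K_*\,(\zeta^TM\zeta)\,\|\zeta\|_4^4 .\tag{5}$$

Let $n_N(\lambda)$ be the expected fraction of eigenvalues of the ground-state Hessian in $[0,\lambda]$.

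**Theorem 1.** *Under (2), for $0<\lambda\le1$,*
$$c_*\lambda^{5/2}\le\liminf_{N\to\infty}n_N(\lambda)\le\limsup_{N\to\infty}n_N(\lambda)\le K_*\lambda^{5/2}.\tag{6}$$
*In particular, every limiting spectral distribution has $\chi_{SG}=\langle\lambda^{-2}\rangle<\infty$.*

When one field is shifted in a fixed direction, the ground state jumps at level crossings, also called static avalanches [13]. Let $\Delta$ denote the jump. We define $\chi_{av}$ as the expected sum of $\|\Delta\|_2^2$ over crossings, per unit shift of $h_i$, averaged over $i$. It is the continuous-spin analogue of the avalanche size used to describe the zero-temperature transition of Ising spin glasses [14].

**Theorem 2.** *Under (2), there is $K_1=K_1(f)$ such that $\chi_{av}\le K/H$ for all $N$ if $H\ge K_1C$, while $\chi_{av}\to\infty$ as $N\to\infty$ if $H\le C/K_1$.*

Thus (6) holds in both phases, including the whole glassy interval $C^{0.95}\le H\le C/K_1$.

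### B. The cavity formula

The map $(\theta,\mu)\mapsto h$ has Jacobian $\det M$. Given a set $A$ of sites, the spins outside $A$ form the ground state of the cavity system with fields $\tilde h_k=h_k+\sum_{a\in A}J_{ka}S_a$. Its Hessian $\tilde M$ is a submatrix of $M$, and $\det M=\det\tilde M\det M^A$, where $M^A$ is the Schur complement. Changing variables in the full system, and back in the cavity system, gives

$$\mathbb E\,\Phi=\tilde{\mathbb E}\int\prod_{a\in A}\big[d\theta_a\,d\mu_a\,p(h_a)\big]\,W\,\det M^A\;\mathbf 1_{GS}\,\Phi,\qquad W=\prod_{k\notin A}\frac{p(h_k)}{p(\tilde h_k)} .\tag{7}$$

Here $\tilde{\mathbb E}$ averages over the couplings and over independent fields $\tilde h_k$ of density $p$. The indicator requires the full configuration to be the ground state. For $|A|\le C$ we have $c_*\le W\le K_*$. One may drop $W$ by averaging instead over the original fields outside $A$, with the spins of $A$ frozen.

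For $A=\{i\}$, put
$$\phi_k=J_{ik}\cos\theta_{ik},\qquad \Sigma=\phi^T\tilde G\phi,\qquad \kappa=\mu_i-\Sigma=1/G_{ii}.$$
The response to a rotation of spin $i$ is $v=e_i+\tilde G\phi=\kappa\,Ge_i$. Since (3) increases with $\mu_i$, the configuration is the ground state exactly when $\mu_i$ exceeds a threshold $\mu^*=\Sigma+\kappa^*$, with $\kappa^*\ge0$. Hence

$$\mathbb E\,\Phi=\tilde{\mathbb E}\int d\theta_i\,W\int_{\kappa^*}^\infty\kappa\,d\kappa\;p(h_i)\,\Phi .\tag{8}$$

The *margin* $\gamma_i=\mu_i-\mu^*$ satisfies

$$\mathcal E(\zeta)\ge\tfrac12\gamma_i|\Delta_i|^2,\qquad 0\le\gamma_i\le\kappa\le\mu_i\le|h_i|+C .\tag{9}$$

**Lemma 1.** *Let $A=\{i\}$, fix $\theta_i$ and $\tilde h$, and average over the signs $J_{ik}$. If the vectors $x_k$ do not depend on these signs and $0<s\le2$, then*
$$\mathbb E_JW\le K,\qquad \mathbb E_J\,W\Big|\sum_kJ_{ik}x_k\Big|^s\le K\Big(\sum_k|x_k|^2\Big)^{s/2}\le K\sum_k|x_k|^s.\tag{10}$$

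*Proof.* The two values $p(\tilde h_k\mp S_i)/p(\tilde h_k)$ have mean at most $1+K/H^2$ and differ by at most $K/H$. So $W$ has total mass at most $e^{KC/H^2}\le K$, and it leaves the signs independent with bias at most $K/H$. The second moment is then at most $K(1+KC/H^2)\sum|x_k|^2$. Jensen's inequality gives the other moments. ∎

**Lemma 2.** *For $1\le s\le1.9$, in any induced subgraph,*
$$\mathbb E|G_{ij}|^s\le w_{ij}:=\sum_{n\ge0}(K/H^s)^{n+1}\,\#\{\text{walks of length }n\text{ from }i\text{ to }j\}.$$

*Proof.* We have $G_{ij}=\kappa^{-1}(\delta_{ij}+\sum_k\phi_k\tilde G_{kj})$. Moreover $\int_0^\infty\kappa^{1-s}p(\kappa S_i+b)\,d\kappa\le KH^{-s}$ for every $b$, as one sees by splitting at $\kappa=H$. Equations (8) and (10) give
$$\mathbb E|G_{ij}|^s\le KH^{-s}\Big(\delta_{ij}+\sum_{k\sim i}\tilde{\mathbb E}|\tilde G_{kj}|^s\Big).$$
Induction on the number of vertices concludes. ∎

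From now on $w$ refers to $s=1.9$. By (2), $KC^{1.798}/H^{1.9}\le\frac12$, and so

$$\sum_jC^{0.798\,d(i,j)}w_{ij}\le K_* .\tag{11}$$

### C. Level crossings

The function $F(h)=-\min\mathcal H$ is convex and semialgebraic, with $\nabla F=S$. Its gradient is piecewise smooth and jumps by a normal vector $\Delta$ across a hypersurface with area element $d\mathcal S$. Define
$$\nu(\Phi)=\mathbb E_J\int\Phi\,\prod_lp(h_l)\,\frac{d\mathcal S}{\|\Delta\|_2},$$
giving weight $\frac12$ to each side of the hypersurface. Along a path $h+\pi(\tau)$, the area formula gives

$$\mathbb E\sum_{\rm crossings}\Phi=\int d\tau\;\nu\big(W_\tau\,|\dot\pi\cdot\Delta|\,\Phi\big),\tag{12}$$

where $W_\tau$ is the density of the shifted fields relative to the original ones. By isotropy,
$$\chi_{av}=\frac2{\pi N}\,\nu\big(\|\Delta\|_1\|\Delta\|_2^2\big),\qquad \|\Delta\|_1=\sum_l|\Delta_l|.$$

With the other fields fixed, crossings form curves in the $h_i$ plane, with length element $d\ell$. Then

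$$\nu(|\Delta_i|\Phi)=\mathbb E\int p(h_i)\,\Phi\,d\ell,\qquad \int p(h_i)|\Delta_i|\,d\ell\le-\int S_i\cdot\nabla p\,dh_i\le\frac KH .\tag{13}$$

The inequality holds because $|\Delta_i|\,d\ell$ is the singular part of the positive measure $\nabla_{h_i}\cdot S_i$.

If $\kappa^*>0$, the choice $\mu_i=\mu^*$ puts $h_i$ on such a curve. Along it, $|t_i\cdot dh_i|=\kappa^*d\theta_i$. The curve is orthogonal to $\Delta_i$, so this also equals $\frac12|\Delta_i|\,d\ell$. Each point is reached from two sides, and therefore

$$\nu(|\Delta_i|^2\Phi)=\tilde{\mathbb E}\int d\theta_i\;W\,p(h_i)\,\kappa^*\,\Phi\,\Big|_{\mu_i=\mu^*}.\tag{14}$$

The bound (13) would allow all the weight to lie on jumps that vanish as $N\to\infty$. Appendix A excludes this.

**Proposition 1.** *In every induced subgraph and at every site, $\nu(|\Delta_i|^{5/4})\le K_*$.*

## III. Results: eigenvalues

### A. The lower tail of the spectrum: upper bound

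Let $G^\lambda=(M+\lambda)^{-1}$, and let $G^{\lambda,R}$ keep only its entries with $d(i,j)\le R$. We use two known estimates.

- By the Combes–Thomas bound [15], the part of a column of $G^\lambda$ beyond distance $R$ has $\ell^2$ norm at most $K\lambda^{-1}e^{-\lambda R/KC}$. The same holds for principal submatrices of $M$.
- By Russo's inequality [16], a symmetric matrix $X$ satisfies $\operatorname{tr}|X|^3\le\sum_i\|Xe_i\|_{3/2}^3$.

Each eigenvalue of $M$ below $\lambda$ gives an eigenvalue of $G^\lambda$ above $1/2\lambda$. Weyl's inequalities therefore give

$$n_N(\lambda)\le\frac{(4\lambda)^3}N\sum_i\mathbb E\|G^{\lambda,R}e_i\|_{3/2}^3+Ke^{-\lambda R/KC}.\tag{15}$$

We let $N\to\infty$, then an auxiliary radius $R'\to\infty$, and finally $R\to\infty$. Only sites $i$ whose ball of radius $R'+1$ is a tree contribute. For them we may replace $G^\lambda$ by the inverse of $M+\lambda$ restricted to the ball of radius $R'$.

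The $i$-th column of this inverse is $v/q_i$. Here $v_i=1$, and for the children $c$ of a site $a$,
$$q_a=\mu_a+\lambda-\sum_c\frac{\cos^2\theta_{ac}}{q_c}>0,\qquad v_c=v_a\,\frac{J_{ac}\cos\theta_{ac}}{q_c}.$$
Let $l$ maximize $|v_l|$. If $l$ is on the boundary of the ball, the whole column is exponentially small in $R'$. So it suffices to prove, uniformly in $R'$, that

$$\mathbb E\big[q_i^{-3}\|v\|_{3/2}^3;\ l\text{ not on the boundary}\big]\le K_*\lambda^{-1/2}.\tag{16}$$

*Using stability.* Since $q_i=v^T(M+\lambda)v$, we have $q_i\ge\lambda v_l^2$. Equation (5) gives

$$1\le\frac{\|v\|_4^4}{v_l^4}\,\min\Big(1,\frac{K_*q_iv_l^4}{T(v)^2}\Big).\tag{17}$$

Insert this factor in (16), and expand the norms as sums over sites $j_1,j_2,j_3$. For fixed $l,j_1,j_2,j_3$, let $\mathcal T$ be the subtree joining them to $i$. Choose four children $c$ of $l$ outside $\mathcal T$, and apply (7) with $A$ equal to $\mathcal T$ together with these children.

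We use the $q_a$ in place of the $\mu_a$, a triangular change of variables with unit Jacobian. Restricting to the ball and adding $\lambda$ increases the Schur complement, so $\det M^A\le\prod_{a\in A}q_a$. Also
$$p(h_a)\le\bar p(q_a):=KH^{-2}e^{-(q_a-C-1)_+/KH}.$$
Of the remaining constraints we keep only $q_i\ge\lambda v_l^2$ and $|v_a|\le|v_l|$ on $\mathcal T$.

*The cubic coefficient has a bounded density.* Fix all variables except the four $g_c=1/q_c$. In the subtree of $c$, the vector $v$ is proportional to $g_c$. By (4),
$$T(v)=T_0+\tfrac12v_l^3\sum_cP_c(g_c),$$
where $P_c$ is a cubic polynomial with $|P_c'(0)|=|\sin\theta_{lc}\cos\theta_{lc}|$.

The weight $q\bar p(q)\,dq$ becomes $\omega(g)\,dg$, with $\omega\le K_*(1+g)^{-3}$. Its image under $P_c$ has a density $\rho_c$ with
$$\int\rho_c^{4/3}\le K\int\omega^{4/3}|P_c'|^{-1/3}dg\le K_*|P_c'(0)|^{-1/3}.$$
For the last step, write $P_c'=P_c'(0)(1-g/r_1)(1-g/r_2)$, then use Cauchy–Schwarz and $|1-g/r|^{-1}\le1+g/|g-r|$.

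Young's inequality gives $\|\rho_1*\dots*\rho_4\|_\infty\le\prod_c\|\rho_c\|_{4/3}$. So the density of $T(v)$ is at most $K_*|v_l|^{-3}\prod_c|\sin2\theta_{lc}|^{-1/4}$, and the angular factors are integrable.

*Summation.* The minimum in (17) now integrates to $K_*q_i^{1/2}/|v_l|$. The integral over $q_i\ge\lambda v_l^2$ then gives $K_*\lambda^{-1/2}v_l^{-2}$. What is left to integrate is
$$|v_{j_1}v_{j_2}|^{3/2}\,v_{j_3}^4\,v_l^{-6}\le|v_l|^{3/2}\prod_{n=1}^3\Big|\frac{v_{j_n}}{v_l}\Big|^{3/2}\le\prod_{a\in\mathcal T\setminus i}q_a^{-3/2}.$$
The first inequality uses $|v_{j_3}|\le|v_l|$ and $|v_l|\ge1$. For the second, add the paths to $j_1,j_2,j_3$ in turn to the path from $i$ to $l$. Each starts at a site where $|v|\le|v_l|$.

This bound does not involve the couplings, so Lemma 1 replaces $W$ by $K^{|A|}$. Each non-root site of $\mathcal T$ contributes
$$K\int q^{-1/2}\bar p(q)\,dq\le KH^{-2}(C+H)^{1/2}.$$
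There are at most $(eC)^n$ rooted subtrees with $n$ vertices, each with at most $n^4$ choices of $l,j_1,j_2,j_3$. By (2) the sum converges. This proves (16), and hence the upper bound in (6).

### B. The lower tail of the spectrum: lower bound

To construct soft modes we need the rest of the system to respond smoothly up to fourth order. This is true in both phases.

**Proposition 2.** *Let $A$ lie within distance one of a vertex. Freeze its spins at any angles, and put the other spins in the ground state with independent cavity fields. Let $\mathcal E^0$ be (3) with $\mu_a=0$ on $A$, and set*
$$D(z)=-\min\{\mathcal E^0(\zeta):\zeta_A=z\}.$$
*There is a constant $Q\le K_*$ for which the following holds with probability at least $\frac12$. Some polynomial $P$, with only quadratic and cubic terms and coefficients bounded by $Q$, satisfies*
$$|D(z)-P(z)|\le Q|z|^4\quad\text{on }[-\pi,\pi]^A .$$
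*Moreover, the linear responses to rotations of the spins in $A$ have $\ell^2$ norm at most $Q$.*

The proof is in Appendix B. We apply it to the graph without a site $i$, taking for $A$ the neighbors of $i$. Fix a small $\epsilon$, depending on $Q$ and $C$. Let $\mathcal O$ be the event that the conclusion of Proposition 2 holds and that, for all $k\in A$,
$$|\theta_k|\le0.1,\qquad 1/\epsilon\le\mu_k\le2/\epsilon.$$
Under these conditions $\sum_k\mu_k(1-\cos z_k)>D(z)$ for $z\ne0$, and $\det M^A\ge1$. So the ground-state constraint in (7) is satisfied, and $\mathcal O$ has probability at least $c_*$.

Now restore site $i$. On $\mathcal O$, the minimal cost of rotating it by $\tau$ is
$$U(\tau)=\mu_i(1-\cos\tau)+\min_z\Big[\sum_k\mu_k(1-\cos z_k)-\sum_kJ_{ik}\Delta_i\cdot\Delta_k-D(z)\Big].$$
Replacing $D$ by $P\pm Q|z|^4$ gives functions $U_+\le U\le U_-$.

For these two functions the minimizer has size $O(\epsilon)$, where the bracket is strictly convex. By the implicit function theorem it is smooth in $(\tau,\theta_i)$, and
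$$z_k=J_{ik}\,t_k\cdot\Delta_i/\mu_k+O(\epsilon^2).$$
Consequently $U_--U_+=O(\tau^4)$, and
$$U_+=\mu_i(1-\cos\tau)-\tfrac12\Delta_i^T\mathcal A\Delta_i+O(\epsilon^2),\qquad \mathcal A=\sum_kt_kt_k^T/\mu_k,$$
with the same error bound for derivatives.

The two eigenvalues of $\mathcal A$ differ by some $g\ge\epsilon$. Let $\varphi$ be the angle between $S_i$ and the lower eigenvector. Using $\Delta_i=t_i\sin\tau-S_i(1-\cos\tau)$ and $U''(0)=\kappa$, we obtain

$$U_+=(1-\cos\tau)\big[\kappa+\alpha\sin\tau+\beta(1-\cos\tau)\big].\tag{18}$$

Here $\alpha(\varphi)=\frac g2\sin2\varphi+O(\epsilon^2)$ in the $C^1$ norm, and $\beta(\varphi,\tau)=\frac g2\cos2\varphi+O(\epsilon^2)$. Neither depends on $\kappa$.

For $|\varphi|\le\frac12$ we have $\beta\ge\epsilon/4$, and $\alpha$ has a simple zero $\varphi_0=O(\epsilon)$. By (18), $U_+\ge0$ as soon as $\kappa\ge2\alpha^2/\epsilon$. Conversely, $U_-\ge0$ forces $\kappa\ge c_*\alpha^2$. Hence

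$$c_*(\varphi-\varphi_0)^2\le\kappa^*\le K_*(\varphi-\varphi_0)^2 .\tag{19}$$

For $\kappa\le K_*$ the factor $Wp(h_i)$ is bounded below on $\mathcal O$. Equations (8) and (14) therefore give

$$\mathbb P(\mathcal O,\ \kappa\le\lambda/4)\ge c_*\lambda^{5/2},\qquad \nu(|\Delta_i|^2)\ge c_* .\tag{20}$$

Finally, let $\Pi$ project on the eigenvalues below $\lambda$. On the event in (20), the response $v$ has $v_i=1$, $\|v\|_2\le K_*$ and $v^TMv=\kappa\le\lambda/4$. Thus $\|(1-\Pi)v\|_2\le\frac12$, so $|(\Pi v)_i|\ge\frac12$ and $\Pi_{ii}\ge c_*$. Summing over $i$ completes the proof of Theorem 1. ∎

The two bounds together also show that the soft modes are concentrated. The sites with $\Pi_{ii}\ge c_*$ have mean density of order $\lambda^{5/2}$, and they carry a finite fraction of the mean weight of all modes below $\lambda$.

## IV. Results: avalanches

### A. The paramagnetic phase

Let $H\ge K_1C$. Since $\|\Delta\|_2^2\le2\|\Delta\|_1$, it suffices to bound $V=\nu(|\Delta_i|\,\|\Delta\|_1)$. Let $\tilde V$ be the largest such quantity in the graph without $i$.

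Freeze spin $i$ and turn it once around the circle. Let $m(d\theta)$ be the total variation, in the norm $\|\cdot\|_1$, of the resulting configuration. Lemma 2 with $s=1$ controls its continuous part, and (10) and (12) control its jumps. Its expected mass is therefore at most $K(1+C\tilde V)$.

At a crossing in the $h_i$ plane, $\|\Delta\|_1\le m(I)$, where $I$ is the shorter arc between the two values of $\theta_i$. We claim that for each $\theta_0$,
$$\int p(h_i)\,\mathbf 1[\theta_0\in I]\,d\ell\le K/H .$$

For $|I|\ge\pi/2$ this follows from (13). For shorter arcs, let $n$ be the unit tangent at $\theta_0$. By convexity of $F$, the component $S_i\cdot n$ is monotone on each line parallel to $n$. It jumps to, from or through zero at the crossings in question, so each line contains at most two of them. The normal to the crossing curve is within $\pi/4$ of $n$. Projecting along $n$ proves the claim.

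By (13), $V\le(K/H)(1+C\tilde V)$. Induction on the number of vertices gives $V\le K/H$.

### B. The spin-glass phase

For $H\le C/K_1$, the response to a jump grows with the distance in the $\ell^1$ sense.

**Lemma 3.** *For each $\varepsilon>0$ there is $c_\varepsilon>0$, independent of $N$ and $r$, with the following property. Suppose that the ball of radius $r+2$ around $j$ is a tree. Outside an event of probability $\varepsilon$ for the cavity state of $j$, every crossing with that cavity state satisfies $\|\Delta\|_1\ge c_\varepsilon2^{r/2}|\Delta_j|$.*

*Proof.* Root the ball at $j$. Consider a site $k$ with parent $a$ and children $l$. Subtracting the stationarity equations of the two states gives
$$\mu_k'S_k'-\mu_kS_k=J_{ka}\Delta_a+\sum_lJ_{kl}\Delta_l.$$
In particular $\mu'_k\le\mu_k+2+\sum_l|\Delta_l|$. Projecting on $t_k$ yields

$$|t_k\cdot\Delta_a|\le(\mu_k+2)|\Delta_k|+3\sum_l|\Delta_l| .\tag{21}$$

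Call $k$ *bad* for a unit vector $u$ if $\mu_k>LH$ or $|t_k\cdot u|<1/L$. Call a site *irregular* if, for some $u$, more than half of its children are bad.

*Irregular sites are rare.* Let $A$ be a set of sites whose depths have the same parity, each with a prescribed direction $u$. Apply (7) in the cavity graph, using $\det M^A\le\prod\mu_k$. The bond from each $k\in A$ to its parent contributes at most $e^{K/H}$ to $W$. Integration over the bad values of $(\theta_k,\mu_k)$ gives at most $K(1+|y_k|/H)^2/L$. Lemma 1, applied to the bonds from $k$ to its children, turns this into $K/L$. So all sites of $A$ are bad with probability at most $(K/L)^{|A|}$.

The same holds with $2/L$ as the angular threshold, so $u$ may be restricted to $KL$ directions. Among any $n$ sites, at least half have the same parity. The probability that all $n$ are irregular is therefore at most
$$\big[KL\,2^C(K/L)^{(C-1)/2}\big]^{n/2}\le e^{-Cn},$$
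for a suitable $L=L(f)$. At depths below some $r_0$ we use a larger threshold $L'$ instead. The probability of any irregular site there tends to zero as $L'\to\infty$.

*The root is rarely blocked.* Sites of depth at least $r$ are *unblocked*. A shallower site is *blocked* if it is irregular, or if more than a quarter of its children are blocked or have a blocked child.

If the root is blocked, it belongs to a subtree whose leaves are irregular and which branches at least every second step. The leaves are then at least a quarter of its vertices. Either some leaf has depth below $r_0$, or the subtree has $n\ge r_0$ vertices. The second case has probability at most $\sum_{n\ge r_0}(eC)^ne^{-Cn/4}$. Choosing $r_0$ and then $L'$ large, the root is blocked with probability at most $\varepsilon$.

*Growth.* Let $a$ be unblocked, of depth $d_a$ with $r_0\le d_a<r$. At least $(C-1)/4$ of its children are unblocked, have only unblocked children, and are not bad for the direction of $\Delta_a$. For each of them, (21) gives
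$$\max\Big(|\Delta_k|,\sum_l|\Delta_l|\Big)\ge\frac{|\Delta_a|}{L(LH+5)}.$$
For $K_1$ large, $(C-1)/[4L(LH+5)]\ge2$. By induction from depth $r$ upward, the sum of $|\Delta|$ over $a$ and its descendants down to depth $r+1$ is at least $2^{(r-d_a)/2}|\Delta_a|$. The first $r_0$ levels cost only a constant factor. ∎

By (20), $\nu(|\Delta_j|^2)\ge c_*$. By Proposition 1, jumps with $|\Delta_j|\le\delta$ contribute at most $K_*\delta^{3/4}$ to this quantity. By (14), the exceptional event of Lemma 3 contributes at most $K_*\varepsilon$. Fixing $\delta$ and $\varepsilon$ small, we obtain
$$\nu\big(|\Delta_j|^2\|\Delta\|_1\big)\ge c_*2^{r/2}.$$
For each $r$ this holds at all but $o(N)$ sites. Hence $\chi_{av}\to\infty$, which completes the proof of Theorem 2. ∎

## V. Conclusions

We have proved that the ground state of a sparse XY spin glass obeys the integrated quartic law on both sides of a zero-temperature transition. The harmonic susceptibility stays finite, as observed in Ref. [8], and the avalanche susceptibility diverges instead.

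The two behaviors coexist because they depend on different norms. The transition is governed by the $\ell^1$ norm of the response, whose growth rate with distance is of order $C/H$. The spectrum is controlled by $\ell^s$ norms with $s>1$, for which the rate $C/H^s$ is still small.

The results have several limits.

- They concern XY spins, smooth field distributions and a large connectivity, which we have not optimized. Heisenberg spins, fields below $C^{0.95}$, and the simulated case of $C=3$ with fixed-length fields remain open.
- They bound the integrated spectrum, without giving a pointwise density or a limiting prefactor.
- The glassy phase is defined by the divergence of $\chi_{av}$. We have not proved that the threshold is sharp, or that it coincides with the de Almeida–Thouless instability.

A similar $\ell^1$ criterion governs resonant delocalization on trees [17]. We conjecture that this explains the concentrated but delocalized modes reported in Ref. [8].

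## Appendix A: Small avalanches are rare

### 1. Rotating a frozen spin

Let $A$ lie within distance one of a vertex $o$, and write $d_l=d(o,l)$. Freeze the spins of $A$ and put the others in their ground state. Given the couplings, the fields on the free spins have density at most $K_*\prod p$. This remains true when frozen spins are rotated, so the estimates of Section II apply up to a factor $K_*$.

Let $M^0$ be the Hessian with $\mu_a=0$ on $A$. The response $v^a$ to a rotation of $a\in A$ equals $e_a$ on $A$ and solves $M^0v^a=0$ elsewhere. Define
$$\|u\|_\star^2=\sum_lC^{0.84d_l}u_l^2,\qquad Z=\max_a\|v^a\|_\star\ge1.$$
By (11), $\mathbb EZ^{1.9}\le K_*$.

Now rotate one frozen spin by $\tau\in[-x,x]$. The ground state moves with velocity $v^a(\tau)$, apart from finitely many crossings. Let $\bar Z_x$ be the average of $Z(\tau)$ over this interval, and put
$$\sigma_x=\sum_{\rm crossings}\Big[\sum_l\big(C^{-0.81d_l}|\Delta_l|\big)^{5/4}\Big]^{4/5}.$$
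Separating continuous motion from jumps, spin $l$ moves by an angle at most $b_l+j_l$, where

$$\|b\|_\star\le2x\bar Z_x,\qquad \sum_l\big(C^{-0.81d_l}j_l\big)^2\le K\sigma_x^2 .\tag{A1}$$

Let $\tilde\Psi$ be the maximum of $\nu(|\Delta_l|^{5/4})$ in the graph without $A$. Since $0.81\cdot\frac54>1$, the weights in $\sigma_x$ are summable. Subadditivity of the fourth root, (12) and Hölder's inequality give the second of the bounds

$$\mathbb E\bar Z_x^{1.9}\le K_*,\qquad \mathbb E\,\sigma_x^{1/4}\le K_*x\tilde\Psi .\tag{A2}$$

The first follows from Jensen's inequality.

### 2. Proof of Proposition 1

Take $A=\{i\}$ and $o=i$. We show that $\nu(|\Delta_i|^{5/4})\le\frac12\tilde\Psi+K_*$. The proposition then follows by induction on the number of vertices.

Use (14) with the original fields outside $i$, and let $\delta\le\pi$ be the angle of the jump of spin $i$. Then

$$\nu(|\Delta_i|^{5/4})\le K\,\mathbb E\int d\theta_i\;p(h_i)\,\kappa^*\,\delta^{-3/4}.\tag{A3}$$

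By (9), $p(h_i)\kappa^*\le KH^{-2}\min(\kappa^*,C+H)$.

As spin $i$ turns around the circle, the other spins jump at angles $\vartheta_n$. Let $\eta_n$ be the absolute value of $t_i\cdot\sum_kJ_{ik}\Delta_k$ at the $n$-th jump. At $\mu_i=\mu^*$, the cost $U(\tau)$ of rotating spin $i$ satisfies
$$U''=\mu^*\cos\tau+[y_i(\tau)-y_i(0)]\cdot S_i(\tau)-\Sigma(\tau)-\sum_n\eta_n\,\boldsymbol\delta_{\vartheta_n-\theta_i},$$
where $\boldsymbol\delta$ denotes a Dirac mass. Also $U(0)=U'(0)=0$, and $U$ vanishes at $\delta$ or at $-\delta$. Taylor's formula gives

$$\kappa^*\le\frac2\delta\sum_{|\vartheta_n-\theta_i|\le\delta}\eta_n+\frac2\delta\int_{-\delta}^{\delta}B(\tau)\,d\tau+\mu^*\delta^2,\tag{A4}$$

with $B=|\Sigma(\tau)-\Sigma(0)|+|y_i(\tau)-y_i(0)|$. The last term of (A4) contributes at most $K_*$ to (A3).

*Inherited jumps.* The first term of (A4) contributes at most
$$KH^{-2}\,\mathbb E\sum_n\int_0^\infty u^{-3/4}\min\big(C+H,\,2\eta_n/u\big)\,du= KH^{-2}(C+H)^{3/4}\,\mathbb E\sum_n\eta_n^{1/4}.$$
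By (12), $\mathbb E\sum\eta_n^{1/4}$ is the angular integral of the cavity crossing measure applied to $W|\sum_kJ_{ik}\,t_i\cdot\Delta_k|^{5/4}$. That measure does not depend on the signs $J_{ik}$. Lemma 1 therefore gives $\mathbb E\sum\eta_n^{1/4}\le KC\tilde\Psi$. By (2), the first term contributes at most $\frac14\tilde\Psi$.

*Variation of the self-energy.* The equations defining $v$ imply
$$\Sigma(\tau)-\Sigma(0)=-v(0)^T\big[M^0(\tau)-M^0(0)\big]v(\tau).$$
The entries in row $l$ of the bracket are bounded by $\sum_{d(k,l)\le1}(b_k+j_k)$. Put
$$\Gamma=1+\sup_lC^{-d_l}\tilde G_{ll},$$
so that $\mathbb E\Gamma^{1.9}\le K_*$ by Lemma 2.

For the terms containing $b$, we use $v_l(0)^2\le\Sigma(0)\tilde G_{ll}$ at $l\ne i$. For those containing $j$, we use $j_l\le K\sigma_xC^{0.81d_l}$. Cauchy–Schwarz and (A1) then give, for $|\tau|\le x$,
$$B(\tau)\le K_*\Big[\sqrt{(1+\Sigma(0))\Gamma}\;x\bar Z_x+Z(0)\,\sigma_x\Big]Z(\tau).$$

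Since $\Sigma(0)\le\mu^*$, the factor $p(h_i)$ absorbs $\sqrt{1+\Sigma(0)}$. For $x/2<\delta\le x$, the second term of (A4) thus contributes at most
$$K_*x^{-3/4}\int d\theta_i\;\mathbb E\min\big(1,\ x\sqrt\Gamma\,\bar Z_x^2+Z(0)\bar Z_x\sigma_x\big).$$

Hölder's inequality gives $\mathbb E(\sqrt\Gamma\bar Z_x^2)^{0.76}\le K_*$. Moreover, by (A2),
$$\mathbb E\min\big(1,Z(0)\bar Z_x\sigma_x\big)\le\mathbb P\big(Z(0)\bar Z_x>x^{-4/5}\big)+x^{-1/5}\,\mathbb E\sigma_x^{1/4}\le K_*\big(x^{0.76}+x^{0.8}\tilde\Psi\big).$$

Each dyadic scale $x$ therefore contributes at most $K_*x^{0.01}(1+\tilde\Psi)$. Choose $x_0\ge c_*$ so small that the scales below $x_0$ sum to at most $\frac14(1+\tilde\Psi)$. The scales above $x_0$ contribute at most $K_*x_0^{-3/4}$. This proves the recursion. ∎

## Appendix B: The quartic expansion of the energy

We prove Proposition 2, keeping the notation of Appendix A. By Proposition 1, $\tilde\Psi\le K_*$. For dyadic $x\le\frac12$, choose the integer $R$ with $x^{-5/2}\le C^R<Cx^{-5/2}$.

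### 1. Margins

Let $\gamma_l$ be the margins in the cavity system, and put $\varrho_l=(1+\mu_l)^2/\gamma_l\ge1+\mu_l$. In formula (8) at site $l$, the bounds (9) give

$$\int\kappa\,p(h_l)\,\varrho_l^{0.9}\,(1+\kappa^{-0.9})\,d\mu_l\le K_* .\tag{B1}$$

Hence $\Theta=1+\sup_lC^{-1.6d_l}\varrho_l$ has $\mathbb E\Theta^{0.9}\le K_*$. We also need
$$X_x=\sum_{a\in A}\ \sum_{l\notin A}\ \sum_{k:\,d(k,l)\le1,\ d_k\le R}\varrho_l\,|v^a_k| .$$

For $k\notin A$, the entry $v_k^a$ is a sum of at most $C$ terms bounded by $|\tilde G_{k'k}|$, with $k'\sim a$. Removing $l$ gives
$$\tilde G_{k'k}=\hat G_{k'k}+\hat v_{k'}\hat v_k/\kappa,$$
where $\hat G$ is the new cavity inverse and $\hat v$ is the response to spin $l$. Neither depends on $\mu_l$. By (B1), Lemma 2 and Hölder's inequality,
$$\mathbb E\big(\varrho_l|\tilde G_{k'k}|\big)^{0.9}\le K_*\max_{d(k'',l)\le1}w_{k'k''}^{9/19}.$$

By (11) and Hölder's inequality again, the sum over $d_l=r$ is at most
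$$K_*\,C^{10r/19}\,C^{-0.798\cdot9r/19}\le K_*C^{0.2r}.$$
Thus $\mathbb EX_x^{0.9}\le K_*x^{-1/2}$.

Together with (A2), this shows that
$$\Xi=\sup_x\big(x^{0.1}\bar Z_x+x^{-3.975}\sigma_x+x^{2/3}X_x\big)$$
satisfies $\mathbb E\,\Xi^{1/4}\le K_*$. Here the supremum also runs over the choice of the rotated spin. From now on we work on the event $Z+\Theta+\Xi\le K_*$, which has probability at least $\frac12$.

### 2. Subtracting the linear response

Put $v=\sum_az_av^a$ and
$$P(z)=-\tfrac12v^TM^0v-T(v).$$
The coefficients of $P$ are bounded by $K_*$. Let $\|z\|_1\le x$, and let $u$ be the restriction of $v$ to $d_l\le R$. The vector $\psi(z)=(M^0u)|_{A^c}$ is linear in $z$ and supported on $d_l\in\{R,R+1\}$. It involves only off-diagonal entries of $M^0$, so
$$\|\psi\|_2\le K_*xC^{-0.42R}\le K_*x^{2.05}.$$

We claim that for $x\le c_*$ and all $\xi\in[-\pi,\pi]^{A^c}$,

$$\big|\mathcal E^0(u+\xi)+P(z)-\psi(z)\cdot\xi-\mathcal E^0(\xi)\big|\le\tfrac12\mathcal E^0(\xi)+K_*x^4 .\tag{B2}$$

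There are three errors to estimate. We use $\xi_l^2\le K\mathcal E^0(\xi)/\gamma_l$, which follows from (9).

First, $|\mathcal E^0(u)+P(z)|\le K_*x^4$. Indeed, truncation changes the quadratic term by $\frac12|(v-u)\cdot\psi|\le K_*x^{4.1}$, and it changes the cubic term by at most $K_*x^4$. The quartic remainder is at most $K_*\Theta\|u\|_\star^4$.

Second, off $A$ the gradient $\nabla\mathcal E^0(u)$ differs from $\psi$ by at most $K_*(1+\mu_l)\sum_{d(k,l)\le1}u_k^2$. The scalar product of this difference with $\xi$ is at most
$$K_*\sqrt{\Theta\,\mathcal E^0(\xi)}\;\|u\|_\star^2\le\tfrac14\mathcal E^0(\xi)+K_*x^4 .$$

Third, bounding the third derivatives of each term of (3) gives
$$\big|\mathcal E^0(u+\xi)-\mathcal E^0(u)-\nabla\mathcal E^0(u)\cdot\xi-\mathcal E^0(\xi)\big|\le K_*\sum_l(1+\mu_l)\,\xi_l^2\sum_{d(k,l)\le1}|u_k|\le K_*xX_x\,\mathcal E^0(\xi).$$
Since $xX_x\le K_*x^{1/3}$, this is at most $\frac14\mathcal E^0(\xi)$ for small $x$. This proves (B2).

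### 3. From coordinate axes to all directions

Take $z=\pm xe_a$, and write the minimizer defining $D(z)$ as $u+\xi^*$. It is the endpoint of the rotation studied in Appendix A. By (A1),
$$|\psi\cdot\xi^*|\le K_*x^{2.05}\big[(Z+\bar Z_x)\,x^{2.05}+\sigma_xx^{-2.025}\big]\le K_*x^4 .$$
So (B2) gives $-D(z)\ge-P(z)-K_*x^4$.

For any $\xi$ we have $\mathcal E^0(u+\xi)\ge-D(z)$. The other side of (B2) therefore yields
$$\psi(z)\cdot\xi+\tfrac32\mathcal E^0(\xi)\ge-K_*x^4 .$$
The left-hand side is affine in $z$, so this inequality extends from the points $\pm xe_a$ to all $\|z\|_1\le x$. Consequently, for $\|z\|_1\le x/3$,
$$\psi(z)\cdot\xi+\tfrac12\mathcal E^0(\xi)\ge-K_*x^4.$$

Inserting this in (B2) gives $D(z)\le P(z)+K_*x^4$. Taking $\xi=0$ in (B2) gives $D(z)\ge P(z)-K_*x^4$. Choosing the dyadic $x$ between $3\|z\|_1$ and $6\|z\|_1$ proves Proposition 2 for $|z|\le c_*$. For larger $z$ it suffices that $D$ and $P$ are bounded by $K_*$. ∎
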